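\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\pw}{pw}
\DeclareMathOperator{\lw}{lw}
\DeclareMathOperator{\mw}{mw}
\DeclareMathOperator{\sw}{sw}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{On the pathwidth of graphs, their cycle matroids and their duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The pathwidth of a graph measures how many vertices must be guarded while its edges are swept one at a time. Its cycle matroid also has a pathwidth, which counts independent cycles instead of vertices and is invariant under planar duality. We prove that a $2$-connected graph whose cycle matroid has pathwidth $w$ has pathwidth at most $3w-1$. No planarity is assumed, and known examples have pathwidth at least $2w-1$.

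It follows that $\pw(G^*)\le 3\pw(G)+3g-1$ whenever $G$ is cellularly embedded in a surface of Euler genus $g$ and its dual $G^*$ is $2$-connected. The coefficient $3$ was known for polyhedral embeddings, by a method that requires $3$-connectivity. Fomin and Thilikos conjectured that the right coefficient for $2$-connected plane graphs is $2$. We do not settle this conjecture in full, but we obtain the coefficient $2$, on every surface, when $G^*$ is $4$-connected.
\end{abstract}

\section{Introduction}

A graph drawn on a surface and its dual describe the same subdivision of that surface, so one expects them to be about equally hard to decompose. For tree-like decompositions this is true in a strong sense: in the plane, the two treewidths differ by at most one~\cite{Maz}. This article is about \emph{pathwidth}, for which the graph has to be swept from one end to the other while the front of the sweep stays small.

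Here duality is more delicate. Trees have unbounded pathwidth and their duals have a single vertex, so some connectivity is needed. Even among $2$-connected outerplanar graphs, duality can change the pathwidth by a factor of two~\cite{CHS}. Fomin and Thilikos~\cite{FT} conjectured, and Coudert, Huc and Sereni~\cite{CHS} also asked, whether this is the worst case: is there a constant $c$ such that
\begin{equation}\label{E:conj}
\pw(G^*)\le 2\pw(G)+c
\end{equation}
for all $2$-connected plane graphs $G$? We approach this problem through the cycle matroid, which turns it into a question about abstract graphs.

\subsection{Our results}

Let $\mw(G)$ be the pathwidth of the cycle matroid of $G$; see Section~\ref{S:prelim} for definitions. Our main result, Theorem~\ref{T:main}, is that every $2$-connected graph satisfies
\[
\mw(G)\le \pw(G)\le 3\mw(G)-1 .
\]
In particular, two $2$-connected graphs with the same cycle matroid have the same pathwidth up to a factor of three.

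Duality changes $\mw$ by at most the Euler genus $g$. We thus obtain $\pw(G^*)\le3\pw(G)+3g-1$ for every cellular embedding with a $2$-connected dual (Corollary~\ref{C:dual}). In the plane this covers the whole class for which~\eqref{E:conj} was conjectured, but with the coefficient $3$ instead of $2$. The conjecture itself remains open.

For higher connectivity, a much shorter argument gives the coefficient $k/(k-2)$ for $k$-connected graphs (Proposition~\ref{P:k}). This proves~\eqref{E:conj} when $G^*$ is $4$-connected, on any fixed surface.

\subsection{Related work}

Bodlaender and Fomin~\cite{BF} bounded the pathwidth of a $2$-connected outerplanar graph by twice that of its dual, plus two. Coudert, Huc and Sereni~\cite{CHS} built such graphs of pathwidth $2p+1$ with duals of pathwidth $p+1$. By Lemmas~\ref{L:basic} and~\ref{L:genus} below, these graphs have $\pw\ge2\mw-1$, so the coefficient in our main theorem cannot drop below $2$.

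For polyhedral embeddings, which in the plane are the $3$-connected ones, Fomin and Thilikos~\cite{FT} proved a bound with coefficient $6$. Amini, Huc and P\'erennes~\cite{AHP} proved $\pw(G^*)\le3\pw(G)+2$ for $3$-connected plane graphs, and $\pw(G^*)\le2\pw(G)+1$ for $4$-connected ones. Recently, Yokoi~\cite{Yok} extended the coefficient $3$ to polyhedral embeddings in all surfaces. In the last two papers the coefficient comes from the maximum degree of a spanning tree. This method does not reach $2$-connected graphs such as $K_{2,n}$, which have no spanning tree of small maximum degree.

\subsection{Relations to matroid width parameters and sweeping}

A $2$-connected graph and its cycle matroid have the same branchwidth, as shown by Hicks and McMurray~\cite{HM} and by Mazoit and Thomass\'e~\cite{MT}. Kontogeorgiou et al.~\cite{KLPSZ} used this to compare the branchwidths of dual graphs on surfaces, and we pass through the matroid in the same way. Matroid pathwidth is the trellis complexity of linear codes; see Kashyap~\cite{Kas}, and~\cite{KTY} for outerplanar graphs. That $\pw$ is bounded by some function of $\mw$ on $2$-connected graphs can be deduced from the unavoidable minors of $2$-connected graphs of large pathwidth~\cite{HJMW}.

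Our proof borrows three techniques. The first is to reroute a sweep so that it pauses at a smallest separation. This uncrossing argument underlies monotonicity in graph searching~\cite{BS}, and it is used for curves on surfaces in~\cite{CMO}. The second is to alternate such reroutings with steps that advance by one element, as in~\cite{BRST}. The third is to remove part of a matroid without losing connectivity, as in Tutte's linking theorem~\cite{Tut}.

\paragraph{Outline of the paper.}
Section~\ref{S:prelim} fixes notation, and Section~\ref{S:tools} gives the two facts about matroids that we need. Section~\ref{S:pieces} introduces partially swept graphs and shows how to cut them. Section~\ref{S:main} proves the main theorem. Section~\ref{S:variants} treats duality and higher connectivity.

\section{Preliminaries}\label{S:prelim}

\paragraph{Edge sets.}
Graphs are finite and may have loops and parallel edges. A \emph{$k$-connected} graph is loopless, has more than $k$ vertices, and stays connected when fewer than $k$ vertices are deleted.

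Let $G$ be connected and let $X\subseteq E(G)$. We write $V(X)$ for the set of ends of edges of $X$, and $\partial X=V(X)\cap V(E(G)\setminus X)$. The \emph{components} of $X$ are the edge sets of the components of $(V(X),X)$, and $c(X)$ is their number. An edge set \emph{meets} a vertex set $S$ if one of its edges has an end in $S$, and \emph{misses} $S$ otherwise.

The rank of $X$ in the cycle matroid is $r(X)=|V(X)|-c(X)$. The connectivity function is
\begin{equation}\label{E:lambda}
\lambda(X)=r(X)+r(E(G)\setminus X)-r(E(G))=|\partial X|-c(X)-c(E(G)\setminus X)+1 .
\end{equation}
A subset is \emph{nontrivial} if it is neither empty nor the whole set. If $G$ is $2$-connected, every nontrivial $X\subseteq E(G)$ has $|\partial X|\ge2$. Applying this to each component of $X$ and of its complement gives $\lambda(X)\ge1$.

\paragraph{Width parameters.}
A \emph{path decomposition} is a sequence of vertex sets, called bags, such that every edge has its ends in a common bag and every vertex occurs in a nonempty interval of bags. The \emph{pathwidth} $\pw(G)$ is the least possible size of a largest bag, minus one.

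The \emph{linear width} $\lw(G)$ is the minimum, over all orderings of $E(G)$, of the largest value of $|\partial X|$ on a prefix $X$. The \emph{matroid pathwidth} $\mw(G)$ is defined in the same way with $\lambda(X)$ in place of $|\partial X|$. The following inequalities are standard.

\begin{lemma}\label{L:basic}
If $G$ is connected, then $\mw(G)\le\pw(G)$. If $G$ is $2$-connected, then $\pw(G)\le\lw(G)$.
\end{lemma}
\begin{proof}
Given a path decomposition, order the edges by the first bag containing their ends. For a nontrivial prefix $X$, the set $\partial X$ lies in one bag, and $\lambda(X)\le|\partial X|-1$ by~\eqref{E:lambda}.

Now let $G$ be $2$-connected, and take an ordering $e_1,\dots,e_m$ with prefixes $X_i$. The sets $\partial X_{i-1}\cup\partial X_i$ form a path decomposition, because every vertex has degree at least two. As $\partial X_{i-1}$ and $\partial X_i$ differ only in ends of $e_i$, their union exceeds the larger of them by at most one vertex.
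\end{proof}

\paragraph{Identifying vertices.}
Let $\pi$ be a partition of a set $S\subseteq V(G)$. Let $G_\pi$ be obtained from $G$ by identifying each class of $\pi$ to one vertex, and let $r_\pi$ be its rank function. We write $r_S$ when $S$ is the only class. Then $r_S(X)$ is $|V(X)\setminus S|$ minus the number of components of $X$ that miss $S$.

Say that $X$ is \emph{attached to $S$} if all its components meet $S$. In that case
\begin{equation}\label{E:attached}
|V(X)\setminus S|=r_S(X)\le r_\pi(X).
\end{equation}
For any $X$, the \emph{surplus} $r_\pi(X)-r_S(X)$ is the number of classes of $\pi$ that are lost by merging those connected through $X$. It is nondecreasing in $X$, and it is unaffected by deleting components of $X$ that miss $S$.

For $J\subseteq E(G)$, let $\pi/J$ be the partition of $S\cup V(J)$ in which two vertices are equivalent if their images in $G_\pi$ are equal or connected through $J$. Then
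\[
r_{\pi/J}(X)=r_\pi(X\cup J)-r_\pi(J).
\]

\section{Common bases and matroid duality}\label{S:tools}

The first fact is a special case of the matroid intersection theorem.

\begin{theorem}[Edmonds~\cite{Edm}]\label{T:edmonds}
Two matroids of rank $\rho$ on a set $E$, with rank functions $r_1$ and $r_2$, have a common basis if and only if $r_1(X)+r_2(E\setminus X)\ge\rho$ for all $X\subseteq E$.
\end{theorem}

The second says that the connectivity function is nearly self-dual. A version for separations with connected sides appears in~\cite{KLPSZ}. We need arbitrary separations, so we include a proof.

\begin{lemma}\label{L:genus}
If $G$ is cellularly embedded in a closed surface of Euler genus $g$, then $\mw(G^*)\le\mw(G)+g$.
\end{lemma}
\begin{proof}
Identify the edge sets of $G$ and $G^*$ with one set $E$. For a subspace $C$ of $\mathbb F_2^E$, let $C_X$ consist of its vectors supported in $X$, and put $\lambda_C(X)=\dim C-\dim C_X-\dim C_{E\setminus X}$. For the cycle space of a graph we have $\dim C_X=|X|-r(X)$, and for its cut space we have $\dim C_X=r(E)-r(E\setminus X)$. In both cases $\lambda_C$ is the connectivity function of the graph.

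The cut space $D$ of $G^*$ is spanned by the face boundaries of $G$. It therefore lies in the cycle space $C$ of $G$, with codimension $g$ by Euler's formula. Hence $\dim D_Y\ge\dim C_Y-g$ for every $Y$, and so $\lambda_D(X)\le\lambda_C(X)+g$ for every $X$.
\end{proof}

\section{Pieces and cutting at tight sets}\label{S:pieces}

Throughout this section and the next, $G$ is $2$-connected. By~\eqref{E:lambda}, an ordering with small $\lambda$ has large boundaries only when its prefixes or suffixes have many components. We will reorder the edges recursively, and we first describe the subproblems that arise.

A \emph{piece} is a tuple $P=(E,S,T,\pi,\tau)$, where $E\subseteq E(G)$ is linearly ordered, and $\pi$ and $\tau$ are partitions of vertex sets $S$ and $T$, such that:
\begin{itemize}
\item[(P1)] $\partial E\subseteq S\cup T$;
\item[(P2)] $E$ is attached to $S$ and attached to $T$;
\item[(P3)] $r_\pi(E)$ and $r_\tau(E)$ have a common value $\rho$, and every $X\subseteq E$ satisfies
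\[
F(X):=r_\pi(X)+r_\tau(E\setminus X)\ge\rho .
\]
\end{itemize}
The sets $S$ and $T$ may overlap. Informally, they hold the vertices of the edges placed before and after $E$, and $F$ stands in for $\lambda$. Subsets of $E$ always inherit its order.

We call $\rho$ the \emph{rank} of $P$. Its \emph{height} $h$ is the largest value of $F(X)-\rho$ on a prefix $X$ of $E$. Its \emph{budget} is
\[
\Phi(P)=|S|+|T|+\rho+3h .
\]
The \emph{cost} of a set $X\subseteq E$ is $|S\cup V(X)|+|T\cup V(E\setminus X)|$. Let $\sw(E,S,T)$, or $\sw(P)$, be the minimum over all reorderings of $E$ of the largest cost of a prefix. Our goal is to show that $\sw(P)\le\Phi(P)$. All these notions are preserved if we exchange $(S,\pi)$ with $(T,\tau)$ and reverse the order.

Enlarging $S$ or $T$ cannot decrease $\sw$. By concatenating orderings, every partition of $E$ into $A$ and $B$ gives
\begin{equation}\label{E:concat}
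\sw(E,S,T)\le\max\{\sw(A,S,T\cup V(B)),\ \sw(B,S\cup V(A),T)\}.
\end{equation}

A set $Z\subseteq E$ is \emph{tight} if $F(Z)=\rho$. It is \emph{clean} if $Z$ is attached to $S$ and $E\setminus Z$ is attached to $T$. The next lemma uses only (P2).

\begin{lemma}\label{L:clean}
Let $Z\subseteq E$. Deleting from $Z$ a component that misses $S$ does not increase $F$. Moreover, there is a clean set $Z'$ with $F(Z')\le F(Z)$ that contains every component of $Z$ meeting $S$ and is disjoint from every component of $E\setminus Z$ meeting $T$.
\end{lemma}
\begin{proof}
Deleting a component $R$ that misses $S$ lowers $r_\pi(Z)$ by $r(R)$, and raises $r_\tau(E\setminus Z)$ by at most $r(R)$. Delete all such components to obtain $Z_1$. Then add to $Z_1$ all components of $E\setminus Z_1$ that miss $T$, to obtain $Z'$. By symmetry, this does not increase $F$ either.

Clearly $E\setminus Z'$ is attached to $T$. By (P2), no added component is a component of $E$, so each shares a vertex with $Z_1$. Hence $Z'$ is attached to $S$. The last two assertions hold by construction.
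\end{proof}

\begin{lemma}\label{L:cut}
Let $Z$ be a clean tight set of a piece $P$, and let $\bar Z=E\setminus Z$. Then
\[
P^-=(Z,\ S,\ T\cup V(\bar Z),\ \pi,\ \tau/\bar Z)
\quad\text{and}\quad
P^+=(\bar Z,\ S\cup V(Z),\ T,\ \pi/Z,\ \tau)
\]
are pieces of ranks $\rho-r_\tau(\bar Z)$ and $\rho-r_\pi(Z)$. Both have height at most $h$ and budget at most $\Phi(P)$.
\end{lemma}
\begin{proof}
By symmetry it suffices to treat $P^+$. Condition (P1) is clear. A component of $\bar Z$ meets $T$, and it either meets $V(Z)$ or is a component of $E$. This gives (P2).

The function of $P^+$ is $F^+(X)=F(X\cup Z)-r_\pi(Z)$. It is at least $\rho-r_\pi(Z)$, with equality for $X=\emptyset$ and $X=\bar Z$. This gives (P3). Since $F$ is submodular, every prefix $X$ of $E$ satisfies
\[
F(X\cup Z)\le F(X)+F(Z)-F(X\cap Z)\le F(X),
\]
so the height does not grow. Finally, $|S|$ grows by at most $r_\pi(Z)$, by~\eqref{E:attached}.
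\end{proof}

\section{Bounding pathwidth by matroid pathwidth}\label{S:main}

Suppose that some piece has $\sw(P)>\Phi(P)$, and choose such a piece $P=(E,S,T,\pi,\tau)$ with $|E|$ minimum. We keep it fixed until we reach a contradiction.

The sets $\emptyset$ and $E$ cost at most $|S|+|T|+\rho$, by (P2) and~\eqref{E:attached}. Hence $|E|\ge2$. By Lemma~\ref{L:cut} and~\eqref{E:concat}, $P$ has no nontrivial clean tight set. With Lemma~\ref{L:clean}, this gives:
\begin{itemize}
\item[$(*)$] if $Z\subseteq E$ meets $S$ and $E\setminus Z$ meets $T$, then $F(Z)\ge\rho+1$.
\end{itemize}

\paragraph{Advancing at both ends.}
If there is no nontrivial tight set at all, we can fix the first and last edges. This step is responsible for the coefficient $3$.

\begin{lemma}\label{L:advance}
The piece $P$ has a nontrivial tight set.
\end{lemma}
\begin{proof}
Suppose not. Let $a$ and $b$ be the first and last edges of $E$, and let $E'=E-a-b$. From $F(\{a\})>\rho$ we get $r_\pi(\{a\})=1$ and $r_\tau(E-a)=\rho$. Likewise $r_\tau(\{b\})=1$ and $r_\pi(E-b)=\rho$. Consider
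\[
P'=(E',\ S\cup V(\{a\}),\ T\cup V(\{b\}),\ \pi/\{a\},\ \tau/\{b\}).
\]
It satisfies (P1). As $E-a$ spans $E$ in $G_\tau$, it is attached to $T$. So every component of $E'$ meets $T\cup V(\{b\})$. Together with the symmetric statement, this is (P2).

The function of $P'$ is $F'(X)=F(X+a)-2$. It is at least $\rho-1$, with equality for $X=\emptyset$ and $X=E'$. So $P'$ is a piece of rank $\rho-1$ and height at most $h-1$, and
\[
\Phi(P')\le\Phi(P)+4-1-3=\Phi(P).
\]
By minimality, $\sw(P')\le\Phi(P)$. Placing $a$ before and $b$ after an optimal ordering of $E'$ gives $\sw(P)\le\Phi(P)$, a contradiction.
\end{proof}

\paragraph{Separating at one vertex.}
A tight set that cannot be cleaned reveals a small separation.

\begin{lemma}\label{L:separate}
There is a partition of $E$ into nonempty sets $A$ and $B$ such that:
\begin{itemize}
\item[(i)] $V(A)\cap V(B)$ is empty or consists of one vertex $z\notin S$;
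\item[(ii)] $r_\tau(X\cup Y)=r_\tau(X)+r_\tau(Y)$ for all $X\subseteq A$ and $Y\subseteq B$;
\item[(iii)] $A$ and $B$ are attached to $T$,
\end{itemize}
possibly after exchanging $(S,\pi)$ with $(T,\tau)$ and reversing the order.
\end{lemma}
\begin{proof}
Take a nontrivial tight set. By $(*)$ and symmetry, we may assume that it misses $S$. By Lemma~\ref{L:clean}, any one of its components $R$ is tight too. Thus
\[
r_\tau(E)=r_\tau(E\setminus R)+|V(R)|-1 .
\]
So the vertices of $R$ lie in pairwise distinct components of the spanning subgraph of $G_\tau$ with edge set $E\setminus R$. Let $A$ be the edge set of a component of this subgraph that has an edge, and let $B=E\setminus A$. Both in $G$ and in $G_\tau$, the sets $A$ and $B$ share at most one vertex, and it belongs to $R$. This proves (i) and (ii).

For (iii), a component of $A$ or $B$ that does not contain $z$ is a component of $E$, so it meets $T$. If $z$ exists, the two components containing it together form a component of $E$, so at least one of them meets $T$. Suppose that the other one, $K$, misses $T$.

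Then $r_\tau(E)=r_\tau(E\setminus K)+r(K)$, so $K$ is tight. Since $G$ is $2$-connected, $\partial K$ contains a vertex other than $z$. This vertex is in $\partial E$, and hence in $S$ by (P1). So $K$ meets $S$ and $E\setminus K$ meets $T$, contrary to $(*)$.
\end{proof}

By (P3) and Theorem~\ref{T:edmonds}, the matroids on $E$ given by $r_\pi$ and $r_\tau$ have a common basis $I$. By (ii), the sets $I_A=I\cap A$ and $I_B=I\cap B$ are bases of $A$ and $B$ for $r_\tau$.

Since $I$ spans $E$ in $G_\pi$, every vertex of $V(E)$ is joined to $S$ by a path in $I$. If $z$ exists, such a path from $z$ stays in one of the two parts. The conclusions of Lemma~\ref{L:separate} are symmetric in $A$ and $B$, so we may call that part $A$. Then, whether or not $z$ exists, every vertex of $V(A)$ is joined to $S$ by a path in $I_A$. In particular, $A$ is attached to $S$, and
\begin{equation}\label{E:pay}
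S\cup V(I_A)=S\cup V(A),\qquad |V(A)\setminus S|\le|I_A|,\qquad |V(B)\setminus T|\le|I_B| ,
\end{equation}
where the last inequality follows from (iii) and~\eqref{E:attached}.

Let $X\subseteq A$ and $Y\subseteq B$. We have $r_\pi(X\cup Y)\ge r_\pi(I_A\cup Y)-|I_A\setminus X|$ and $r_\tau(A\setminus X)\ge|I_A\setminus X|$. With (ii), this gives the first of the following inequalities, and the second is symmetric:
\begin{align}
F(X\cup Y)&\ge r_{\pi/I_A}(Y)+r_\tau(B\setminus Y)+|I_A|,\label{E:B}\\
F(X\cup Y)&\ge r_{\pi/I_B}(X)+r_\tau(A\setminus X)+|I_B|.\label{E:A}
\end{align}
We will place $A$ before $B$. The second part is the easier one.

\begin{lemma}\label{L:second}
We have $\sw(B,S\cup V(A),T)\le\Phi(P)$.
\end{lemma}
\begin{proof}
Consider $(B,S\cup V(A),T,\pi/I_A,\tau)$. Condition (P1) is clear. Condition (P2) holds by (iii), and because a component of $B$ meets $V(A)$ or is a component of $E$. Condition (P3) holds because $I_B$ is a common basis. This piece has rank $\rho-|I_A|$, and its height is at most $h$ by~\eqref{E:B}. By~\eqref{E:pay}, its budget is at most $\Phi(P)$, so the minimality of $P$ applies.
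\end{proof}

\paragraph{Releasing the shared vertex.}
The first part needs more care, because contracting $I_B$ may identify $z$ with a vertex of $S$. Adding $z$ to $S$ could exceed the budget by one. We try instead to identify two vertices of $S$. If this fails, we find a tight set whose surplus pays for $z$.

\begin{lemma}\label{L:first}
We have $\sw(A,S,T\cup V(B))\le\Phi(P)$.
\end{lemma}
\begin{proof}
Put $T'=T\cup V(B)$, and extend $\tau$ to $T'$ by singleton classes, which does not change $r_\tau$. Put
\[
\alpha=|I_A|,\qquad \beta=|S|+|T'|+\alpha+3h .
\]
By~\eqref{E:pay}, $\beta\le\Phi(P)$. We show that $\sw(A,S,T')\le\beta$.

Let $S'=S\cup(V(A)\cap V(B))$. Let $\mu$ and $\nu$ be the partitions of $S$ and $S'$ induced by $\pi/I_B$, where $z$ is a singleton of $\nu$ if $z\notin V(I_B)$. On subsets of $A$ we have $r_\nu=r_{\pi/I_B}$. Since $G_\nu$ arises from $G_\mu$ by at most one identification, $r_\mu-r_\nu$ is nondecreasing and takes values in $\{0,1\}$.

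For $X\subseteq A$, write $F_\mu(X)=r_\mu(X)+r_\tau(A\setminus X)$, and use the same notation for other subscripts. The set $I_A$ is a common basis of $A$ for $r_\nu$ and $r_\tau$. Hence
\[
Q=(A,S',T',\nu,\tau)
\]
is a piece of rank $\alpha$. Its height is at most $h$ by~\eqref{E:A}, so $\Phi(Q)\le\beta+1$.

If $r_\mu(A)=\alpha$, then $r_\mu=r_\nu$ on all subsets of $A$. In that case $(A,S,T',\mu,\tau)$ is a piece of budget at most $\beta$, and we are done by minimality. So assume that $r_\mu(A)=\alpha+1$. In particular, $z$ exists.

We claim that
\begin{equation}\label{E:claim}
F_S(X)\le\alpha+h\qquad\text{for every prefix $X$ of $A$.}
\end{equation}
Choose $Y\subseteq B$ such that $X\cup Y$ is a prefix of $E$. Let $\varepsilon=1$ if $Y$ contains a path from $z$ to $S$, and $\varepsilon=0$ otherwise. Once $S$ is identified to one vertex, $X$ and $Y$ share no vertex other than this one and $z$. So $r_S(X\cup Y)\ge r_S(X)+r_S(Y)-\varepsilon$. Since the surplus is nondecreasing, it follows that
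\[
r_\pi(X\cup Y)\ge r_\pi(Y)+r_S(X)-\varepsilon .
\]
By (ii), we obtain $F(X\cup Y)\ge F_S(X)+F(Y)-\alpha-\varepsilon$. If $\varepsilon=1$, then $Y$ meets $S$, and $E\setminus Y$ contains $A$ and so meets $T$. Thus $F(Y)\ge\rho+\varepsilon$ by $(*)$. As $F(X\cup Y)\le\rho+h$, this proves~\eqref{E:claim}.

By~\eqref{E:pay} we have $r_S(A)\le\alpha<r_\mu(A)$. Let $X_0$ be the shortest prefix of $A$ with $r_\mu(X_0)>r_S(X_0)$. It contains a path between two classes of $\mu$. Merge these two classes to obtain a partition $\eta$ of $S$.

On prefixes shorter than $X_0$ we have $r_\eta\le r_\mu=r_S$. On all other prefixes we have $r_\eta=r_\mu-1\le r_\nu$. By~\eqref{E:claim} and the bound on the height of $Q$, every prefix $X$ of $A$ therefore has $F_\eta(X)\le\alpha+h$. Also $r_\eta(A)=\alpha$. If $F_\eta\ge\alpha$ on all subsets of $A$, then $(A,S,T',\eta,\tau)$ is a piece of budget at most $\beta$, and we are done again.

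Otherwise, some $Z_0\subseteq A$ has $F_\eta(Z_0)<\alpha$. Since $F_\eta\ge F_\mu-1$ and $F_\mu\ge F_\nu\ge\alpha$, we get
\[
F_\mu(Z_0)=\alpha\qquad\text{and}\qquad r_\mu(Z_0)>r_\eta(Z_0)\ge r_S(Z_0).
\]
Apply Lemma~\ref{L:clean} to $Z_0$ in the tuple $(A,S,T',\mu,\tau)$, which satisfies (P2). We obtain a set $Z$ attached to $S$, with $A\setminus Z$ attached to $T'$ and $F_\mu(Z)\le\alpha$. It contains every component of $Z_0$ meeting $S$, so its surplus for $\mu$ is still positive. Hence
\begin{equation}\label{E:Z}
F_\mu(Z)=F_\nu(Z)=\alpha\qquad\text{and}\qquad r_\nu(Z)=r_\mu(Z)\ge|V(Z)\setminus S|+1 .
\end{equation}
In particular $Z\ne\emptyset$. Also $Z\ne A$, as $F_\mu(A)=\alpha+1$. So $Z$ is a nontrivial clean tight set of $Q$, and Lemma~\ref{L:cut} gives pieces $Q^-$ and $Q^+$ of height at most $h$.

In $Q^-$ we may replace $(S',\nu)$ by $(S,\mu)$. Indeed, (P1) persists because $z\in T'$, (P2) persists because $Z$ is attached to $S$, and $r_\mu=r_\nu$ on subsets of $Z$ by~\eqref{E:Z}. The resulting piece has budget $\Phi(Q^-)-1\le\beta$. For the other piece, \eqref{E:Z} gives
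\[
\Phi(Q^+)\le\bigl(|S|+|V(Z)\setminus S|+1\bigr)+|T'|+\bigl(\alpha-r_\nu(Z)\bigr)+3h\le\beta .
\]
By the minimality of $P$ and the monotonicity of $\sw$, both $\sw(Z,S,T'\cup V(A\setminus Z))$ and $\sw(A\setminus Z,S\cup V(Z),T')$ are at most $\beta$. We conclude by~\eqref{E:concat}.
\end{proof}

\begin{theorem}\label{T:main}
Every $2$-connected graph $G$ satisfies
\[
\mw(G)\le\pw(G)\le\lw(G)\le3\mw(G)-1 .
\]
\end{theorem}
\begin{proof}
Lemmas~\ref{L:second} and~\ref{L:first}, together with~\eqref{E:concat}, contradict the choice of $P$. So every piece satisfies $\sw\le\Phi$.

Let $n=|V(G)|$ and $w=\mw(G)$, and order $E(G)$ so that $\lambda\le w$ on all prefixes. Let $a$ and $b$ be the first and last edges. Put $E=E(G)-a-b$, $S=V(\{a\})$ and $T=V(\{b\})$, with the one-class partitions of $S$ and $T$. Then (P1) holds, and (P2) holds because $G-a$ and $G-b$ are connected. For $X\subseteq E$ we have
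\[
F(X)=\lambda(X+a)+n-3\ge n-2,
\]
with equality for $X=\emptyset$ and $X=E$. So we have a piece of rank $n-2$ and height at most $w-1$. Its budget is at most $4+(n-2)+3(w-1)=n+3w-1$.

In this piece, the cost of $X$ is $n+|\partial(X+a)|$. Placing $a$ before and $b$ after an optimal reordering of $E$ thus shows that $\lw(G)\le3w-1$. The other two inequalities are Lemma~\ref{L:basic}.
\end{proof}

\section{Duality and higher connectivity}\label{S:variants}

\subsection{Graphs on surfaces}

\begin{corollary}\label{C:dual}
Let $G$ be cellularly embedded in a closed surface of Euler genus $g$. If $G^*$ is $2$-connected, then
\[
\pw(G^*)\le3\pw(G)+3g-1 .
\]
In particular, every $2$-connected plane graph $G$ satisfies $\pw(G^*)\le3\pw(G)-1$ and $\pw(G)\le3\pw(G^*)-1$.
\end{corollary}
\begin{proof}
By Lemmas~\ref{L:genus} and~\ref{L:basic}, $\mw(G^*)\le\pw(G)+g$. Now apply Theorem~\ref{T:main} to $G^*$.

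The dual of a $2$-connected plane graph $G$ is $2$-connected unless it has only two vertices, and then $\pw(G^*)=1$ and the first planar bound is trivial. The second follows from $G^{**}=G$.
\end{proof}

\subsection{Highly connected graphs}

If $G$ is highly connected, a component with few boundary vertices is itself small. Such components can simply be moved to the other side of the sweep.

\begin{proposition}\label{P:k}
For $k\ge3$, every $k$-connected graph $G$ satisfies
\[
\pw(G)\le\frac{k}{k-2}\,(\mw(G)-1)+2(k-1)^2-1 .
\]
\end{proposition}
\begin{proof}
Put $E=E(G)$ and $w=\mw(G)$. Take an ordering $e_1,\dots,e_m$ whose prefixes $X_i$ have $\lambda(X_i)\le w$. Call an edge set \emph{large} if it has at least $k$ vertices, and \emph{small} otherwise. Let $Y_i$ be the union of the large components of $X_i$. Let $Z_i$ consist of $Y_i$ and the small components of $E\setminus Y_i$.

Both sequences are nondecreasing, with $Z_0=\emptyset$ and $Z_m=E$. Moving a component $K$ to the other side lowers one rank by $r(K)$ and raises the other by at most $r(K)$. Hence $\lambda(Z_i)\le w$.

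All components of $E\setminus Z_i$ are large. So are those of $Z_i$, since every small component of $E\setminus Y_i$ shares a vertex with $Y_i$. If $Z_i$ is nontrivial, each of these components $K$ also has a large complement, so $|\partial K|\ge k$ by $k$-connectivity. Every vertex of $\partial Z_i$ lies in exactly two of them. Thus there are at most $2|\partial Z_i|/k$ components in total, and~\eqref{E:lambda} gives
\[
|\partial Z_i|\le\frac{k}{k-2}\,(w-1).
\]

The set $Y_i\setminus Y_{i-1}$ is contained in the union of $e_i$ and the small components of $X_{i-1}$ at its ends. So it has at most $2(k-1)$ vertices. A small component of $E\setminus Y_i$ containing none of these vertices is a component of $E\setminus Y_{i-1}$, and so lies in $Z_{i-1}$. Hence $Z_i\setminus Z_{i-1}$ has at most $2(k-1)^2$ vertices. The sets $\partial Z_{i-1}\cup V(Z_i\setminus Z_{i-1})$ form the required path decomposition.
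\end{proof}

\begin{corollary}
Let $G$ be cellularly embedded in a closed surface of Euler genus $g$. If $G^*$ is $4$-connected, then $\pw(G^*)\le2\pw(G)+2g+15$. If $G^*$ is $5$-connected, then $\pw(G^*)\le\frac53(\pw(G)+g)+30$.
\end{corollary}
\begin{proof}
Apply Proposition~\ref{P:k} to $G^*$, using $\mw(G^*)\le\pw(G)+g$.
\end{proof}

Together with the bound of~\cite{AHP}, this shows that~\eqref{E:conj} holds for a plane graph as soon as either it or its dual is $4$-connected.

\end{document}
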